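\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{THEOREM}
\newtheorem{prop}{PROPOSITION}
\newtheorem{lem}{LEMMA}
\newtheorem{rem}{REMARK}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\def\ve{\varepsilon}
\def\z{\zeta}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\T{\mathbb T}

\begin{document}
\title{Asymptotics of Discrete Orthogonal Polynomials\\ in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large-degree behavior of the Christoffel--Darboux kernel for weights $e^{-2NV(k/N)}$ on the lattice $\Z^d$, in every dimension and for a general convex potential $V$. Near the point $Nx$, the kernel of degree $tN$ converges to the Fourier projection onto a set $\{\xi:\tau(x,\xi)<t\}$. The function $\tau$ is continuous and is given by an extremal problem for plurisubharmonic functions. This provides the counterparts in several variables of the constrained equilibrium measure and of the discrete sine kernel. Neither analyticity nor any regularity of the extremal solution is assumed. For non-convex potentials on rational polytopes, the same form of the limit is obtained along subsequences. Examples and a comparison with earlier work are included.
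\end{abstract}

\section{Introduction}

The Meixner polynomials with parameters $\beta>0$ and $0<c<1$ are orthogonal with respect to the weight
\begin{equation}\label{meixner}
w(k)=\frac{\Gamma(k+\beta)}{\Gamma(k+1)}\,c^k,\qquad k=0,1,2,\dots.
\end{equation}
Their behavior for large degree was described by Jin and Wong \cite{JW}, and in the whole complex plane by Wang and Wong \cite{WW}. It is governed by the density
\begin{equation}\label{rho1}
\rho(x)=\begin{cases}1,&0<x<a,\\[1mm]
\dfrac1\pi\arccos\dfrac{x(b+a)-2}{x(b-a)},&a<x<b,\\[2mm]
0,&x>b,\end{cases}
\qquad a=\frac1b=\frac{1-\sqrt c}{1+\sqrt c},
\end{equation}
which divides the half-line into a saturated region, a band and a void. For a general weight on a one-dimensional lattice, the corresponding density minimizes a logarithmic energy under an upper constraint; see Rakhmanov \cite{Ra} and Dragnev and Saff \cite{DS}. When the weight is analytic and the minimizer is regular, the Riemann--Hilbert method gives strong asymptotics \cite{BKMM,BL}. In particular, the Christoffel--Darboux kernel tends in the bands to the discrete sine kernel \cite{BKMM}.

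We know of no comparable theory in several variables. Discrete orthogonal polynomials in several variables have been studied algebraically \cite{Xu}, and special families satisfy difference equations \cite{IX}. For continuous weights there are general asymptotic results \cite{BBW,KL,Hu}. On a lattice, however, the discreteness is felt at leading order once the degree is comparable to the number of nodes along a line. The one-dimensional tools for this regime, namely the interlacing of zeros with nodes and the Riemann--Hilbert problem, are no longer available. Two questions arise: what replaces the constrained energy problem, and what replaces the sine kernel? We answer both for convex potentials.

We consider the weights
\begin{equation}\label{weight}
w_N(k)=h_N(k)\,e^{-2NV(k/N)},\qquad k\in\Lambda_N:=\Z^d\cap ND,
\end{equation}
extended by zero to $\Z^d$, under the following standing assumptions.
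\begin{enumerate}[(W1)]
\item $D\subset\R^d$ is closed and convex, with nonempty interior $D^\circ$. The function $V$ is continuous on $D$ and of class $C^2$ in $D^\circ$. If $D$ is unbounded, then it contains arbitrarily large balls, and $V(y)\ge c_0|y|-C$ for some $c_0>0$.
\item $h_N>0$ and $\sup_k|\log h_N(k)|/(N+|k|)\to0$. Moreover, $h_N(k_N)/h_N(l_N)\to1$ whenever $k_N/N$ and $l_N/N$ tend to the same point of $D^\circ$.
\end{enumerate}
Examples with convex $V$ include the weight (\ref{meixner}), for which $V(y)=-\frac y2\log c$, the discrete Gaussian weights, and the counting measure on the lattice points of any dilated convex body.

For real $n$, let $K_n$ be the orthogonal projection of $\ell^2(\Z^d)$ onto the space of functions $p\sqrt{w_N}$, where $p$ is a polynomial of total degree less than $n$. Its matrix is the Christoffel--Darboux kernel
\begin{equation}\label{K}
K_n(k,l)=\sqrt{w_N(k)w_N(l)}\sum_{\deg p_\alpha<n}p_\alpha(k)p_\alpha(l),
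\end{equation}
where $\{p_\alpha\}$ is any system of real orthonormal polynomials graded by degree. The kernel does not depend on the choice of this system. For convex $V$ we shall construct a continuous function $\tau$ on $D^\circ\times\T^d$, where $\T^d=\R^d/2\pi\Z^d$, such that
\begin{equation}\label{main}
K_n(k+j,k+l)\longrightarrow\int_{\{\xi:\ \tau(x,\xi)<t\}}e^{i(l-j)\cdot\xi}\,\frac{d\xi}{(2\pi)^d}
\qquad\text{as }\ \frac kN\to x,\ \ \frac nN\to t .
\end{equation}
This holds at every $x\in D^\circ$ for all but countably many $t$, and at every $t>0$ for almost all $x$. A version smoothed in the degree holds without exception.

Our approach is to study the orthogonal complement of the polynomials. Its elements are the coefficient sequences of Laurent polynomials that vanish to high order at a single point. This makes pluripotential theory applicable, but only up to factors $e^{o(N)}$ and without control of the position on the scale of the lattice. Two transformations then remove these factors and place the resulting function at any prescribed site.

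The paper is organized as follows. Section 2 sets up the dual problem. Section 3 defines $\tau$ and proves one of the two inclusions needed for (\ref{main}). The two transformations occupy Sections 4 and 5, and they yield the opposite inclusion in Section 6. The main theorem is stated and proved in Section 7. Non-convex potentials are treated in Section 8, and examples in Section 9. Section 10 relates the results to earlier work.

\section{The Dual Problem}

Until Section 7 we assume that $D$ is bounded, with diameter $R$; the only exceptions are the definition of $\tau$ and Lemma \ref{bounded}. Limits are taken as $N\to\infty$ through a given infinite set of integers, and constants do not depend on $N$. By (W2), compactness and a chain of short steps, the ratios $h_N(k)/h_N(l)$ are bounded when $k/N$ and $l/N$ range over a compact subset of $D^\circ$.

Let $Z_n$ be the space of finitely supported functions $f:\Z^d\to\C$ such that $\sum_kf(k)p(k)=0$ whenever $\deg p<n$. Equivalently, the generating function
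\[
F(\z):=\sum_kf(k)e^{k\cdot\z},\qquad \z\in\C^d,
\]
vanishes to order at least $n$ at $\z=0$. The space $Z_n$ is invariant under translations, and
\begin{equation}\label{QZ}
Qf\in Z_{n-\deg Q}\qquad\text{if $f\in Z_n$ and $Q$ is a polynomial}.
\end{equation}
The orthogonal complement of the range of $K_n$ in $\ell^2(\Lambda_N)$ is
\[
H_n:=\{g\in\ell^2(\Lambda_N):\ g\sqrt{w_N}\in Z_n\}.
\]

For $v\in\ell^2(\Z^d)$ put $\hat v(\xi)=\sum_jv(j)e^{ij\cdot\xi}$. We write $|S|$ for the normalized Haar measure of a set $S\subset\T^d$. Let $k_N\in\Z^d$ and $k_N/N\to x\in D^\circ$. We say that $g_N$ tends to $v$ {\it weakly at $k_N$}, or {\it strongly at $k_N$}, if $g_N(k_N+\cdot)\to v$ weakly, or in norm, in $\ell^2(\Z^d)$.

\begin{prop}\label{reduction}
Let $k_N/N\to x\in D^\circ$, let $n_N/N\to t$, and let $\sigma:\T^d\to\R$ be continuous. Assume the following.
\begin{enumerate}[(A)]
\item If $g_N\in H_{n_N}$ tends to $v$ weakly at $k_N$ along a subsequence, then $\supp\hat v\subset\{\sigma\ge t\}$.
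\item If $\hat v$ is smooth and $\supp\hat v\subset\{\sigma>t\}$, then some sequence $g_N\in H_{n_N}$ tends to $v$ strongly at $k_N$.
\end{enumerate}
Let $E_<$, $E_=$ and $E_>$ be the Fourier projections onto the sets $\{\sigma<t\}$, $\{\sigma=t\}$ and $\{\sigma>t\}$. Then every entrywise limit point $A$ of the matrices $\big(K_{n_N}(k_N+j,k_N+l)\big)_{j,l\in\Z^d}$ satisfies
\begin{equation}\label{sandwich}
E_<\le A\le E_<+E_=.
\end{equation}
\end{prop}

\begin{proof}
Clearly $0\le A\le I$. Let $v$ be finitely supported and put $v_N=v(\cdot-k_N)$. For large $N$ the vector $v_N-K_{n_N}v_N$ belongs to $H_{n_N}$, and along a subsequence it tends to $v-Av$ weakly at $k_N$. Hence (A) gives $E_<(I-A)=0$.

If $g_N\in H_{n_N}$ tends to $v'$ strongly at $k_N$, then $\langle K_{n_N}v_N,g_N\rangle=0$ implies $\langle Av,v'\rangle=0$. Hence (B) gives $E_>A=0$. Since $A$ is self-adjoint, we obtain $A=E_<+E_=AE_=$, and (\ref{sandwich}) follows.
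\end{proof}

We shall need two elementary lemmas.

\begin{lem}\label{peak}
Let $v_N$ be finitely supported, let $v_N\to v$ weakly in $\ell^2(\Z^d)$, and let $\xi_0\in\supp\hat v$. Then there are points $\xi_N\to\xi_0$ such that $|\hat v_N(\xi_N)|\ge1/N$ for all large $N$.
\end{lem}

\begin{proof}
For each ball $B$ centered at $\xi_0$ we have $\liminf\|\hat v_N\|_{L^2(B)}\ge\|\hat v\|_{L^2(B)}>0$. Now let the radius of $B$ tend to zero sufficiently slowly.
\end{proof}

\begin{lem}\label{mult}
There is a constant $C_0$, depending only on $R$, with the following property. Let $\ve>0$ and $0\le\kappa\le2\ve$, let $\gamma\in\R^d$ with $|\gamma|\le\ve$, and let $\chi$ be an entire function on $\C^d$ with $|\chi(z)|\le C_\chi e^{\ve|z|}$. Then there is a polynomial $Q$ of degree less than $C_0\ve N$ such that
\[
\big|Q(j)\,e^{\gamma\cdot j+\kappa|j|^2/N}-\chi(j)\big|\le2C_\chi e^{-\ve N}\qquad(j\in\R^d,\ |j|\le RN).
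\]
\end{lem}

\begin{proof}
Put $q(z)=\chi(z)e^{-\gamma\cdot z-\kappa\,z\cdot z/N}$, and let $Q$ be the sum of the terms of degree less than $C_0\ve N$ in its Taylor series. Cauchy's estimates for $\lambda\mapsto q(\lambda j)$ on the circle $|\lambda|=e$ give
\[
|q(j)-Q(j)|\le2C_\chi\exp\{\ve N(2eR+2e^2R^2-C_0)\}.
\]
Since $\gamma\cdot j+\kappa|j|^2/N\le\ve N(R+2R^2)$, we may take $C_0=1+(2e+1)R+2(e^2+1)R^2$.
\end{proof}

\section{The Extremal Problem}

In this section $V$ is convex. Its Legendre transform is
\[
V^*(s):=\sup_{y\in D}\,\{s\cdot y-V(y)\},\qquad s\in\R^d.
\]
For a plurisubharmonic function $\psi$, let $\nu(\psi):=\liminf_{\z\to0}\psi(\z)/\log|\z|$ be its Lelong number at the origin. We use two standard facts; see \cite{Ho}, in particular Theorems 3.2.12 and 3.2.13.
\begin{enumerate}[(F1)]
\item If $\psi\le M$ for $|\z|<r$, then $\psi(\z)\le M+\nu(\psi)\log(|\z|/r)$ for $|\z|<r$.
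\item Let $\psi_m$ be plurisubharmonic functions on a domain, locally uniformly bounded above. Either $\psi_m\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a plurisubharmonic function $\psi$. Along this subsequence, $\limsup\psi_m(\z_m)\le\psi(\z)$ whenever $\z_m\to\z$.
\end{enumerate}
If $\psi\not\equiv-\infty$ is plurisubharmonic on $\C^d$ and periodic with respect to $2\pi i\Z^d$, then
\[
\Psi(s):=\max_{\eta\in\T^d}\psi(s+i\eta)
\]
is a finite convex function on $\R^d$.

Fix $(x,\xi)\in D^\circ\times\T^d$ and put $s_x:=\nabla V(x)$, so that $V^*(s_x)=s_x\cdot x-V(x)$. Let $\mathcal A(x,\xi)$ be the class of periodic plurisubharmonic functions $\psi$ on $\C^d$ such that
\begin{enumerate}[(E1)]
\item $\Psi\le V^*$ on $\R^d$, and $\Psi$ is Lipschitz;
\item $\psi(s_x+i\xi)=V^*(s_x)$;
\item $\Psi$ is differentiable at $s_x$, with gradient $x$.
\end{enumerate}
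The Lipschitz condition is automatic when $D$ is bounded. We define
\begin{equation}\label{tau}
\tau(x,\xi):=\sup\{\nu(\psi):\ \psi\in\mathcal A(x,\xi)\}.
\end{equation}
The class contains the pluriharmonic function $x\cdot\re\z-V(x)$, so $\tau\ge0$.

\begin{rem}\label{envelope}\rm
Let $D$ be bounded and $V$ strictly convex. Then $V^*$ is differentiable at $s_x$, and (E3) follows from (E1) and (E2). Consider the obstacle problem
\[
\psi_t:=\sup\{\psi:\ \psi\text{ periodic and plurisubharmonic},\ \ \psi\le V^*(\re\z),\ \ \nu(\psi)\ge t\}.
\]
By (F1) and (F2), we have $\tau(x,\xi)<t$ if and only if $\psi_t(s_x+i\xi)<V^*(s_x)$. Thus the domain of integration in (\ref{main}) is a slice of the set on which $\psi_t$ does not touch its obstacle.
\end{rem}

\begin{lem}\label{bounded}
Whether or not $D$ is bounded, $\tau$ is bounded on compact subsets of $D^\circ\times\T^d$.
\end{lem}

\begin{proof}
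By (W1), $V^*$ is bounded above near $s=0$. Hence all the functions in question have a common upper bound on a strip $|\re\z|<r$. Suppose that $\psi_m\in\mathcal A(x_m,\xi_m)$, with $x_m$ in a compact subset of $D^\circ$, and that $\nu(\psi_m)\to\infty$. By (F1) and (F2), $\psi_m\to-\infty$ locally uniformly in the strip, so that $\Psi_m(0)\to-\infty$. But (E2), (E3) and the convexity of $\Psi_m$ give $\Psi_m(0)\ge-V(x_m)$, a contradiction.
\end{proof}

The next proposition verifies condition (A) of Proposition \ref{reduction}.

\begin{prop}\label{upper}
Let $k_N/N\to x\in D^\circ$ and $n_N/N\to t$. If $g_N\in H_{n_N}$ tends to $v$ weakly at $k_N$, then $\tau(x,\xi)\ge t$ for every $\xi\in\supp\hat v$.
\end{prop}

\begin{proof}
We may assume that $t>0$. Fix $0<\ve<t/2$, and put $x_N=k_N/N$, $s_N=\nabla V(x_N)$ and
\[
Q(j)=\Big(1-\frac{|j|^2}{R^2N^2}\Big)^{\lceil\ve N\rceil},\qquad
f_N(k)=Q(k-k_N)\,g_N(k)\sqrt{\frac{w_N(k)}{h_N(k_N)}}.
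\]
By (\ref{QZ}), $f_N\in Z_{n_N-2\lceil\ve N\rceil}$. For $|j|\le RN$ we have $0\le Q(j)\le e^{-\ve|j|^2/(R^2N)}$. Therefore the functions $\psi_N:=N^{-1}\log|F_N|$ satisfy, uniformly on $\C^d$,
\begin{equation}\label{Phi}
\psi_N(\z)\le\Phi(\re\z)+o(1),\qquad
\Phi(s):=\max_{y\in D}\big\{s\cdot y-V(y)-\ve R^{-2}|y-x|^2\big\}.
\end{equation}
The function $\Phi$ is differentiable, being the Legendre transform of a strictly convex function on $D$. Moreover $\Phi\le V^*$, $\Phi(s_x)=V^*(s_x)$ and $\nabla\Phi(s_x)=x$.

Next consider $v_N(j):=f_N(k_N+j)\,e^{NV(x_N)+j\cdot s_N}$. This is $g_N(k_N+j)$ multiplied by
\[
Q(j)\sqrt{\frac{h_N(k_N+j)}{h_N(k_N)}}\;\exp\big\{NV(x_N)+j\cdot s_N-NV(x_N+j/N)\big\}.
\]
The exponential is at most $1$ by convexity. The ratio of the factors $h_N$ is bounded when $|j|/N$ is small. Elsewhere it is $e^{o(N)}$, while $Q$ is exponentially small. Thus the multiplier is bounded, and it tends to $1$ for each fixed $j$. Consequently $v_N\to v$ weakly. For $\xi\in\supp\hat v$, Lemma \ref{peak} provides points $\xi_N\to\xi$ such that
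\[
|F_N(s_N+i\xi_N)|=e^{NV^*(s_N)}|\hat v_N(\xi_N)|\ge N^{-1}e^{NV^*(s_N)}.
\]

By (F2), a subsequence of $\psi_N$ converges to a periodic plurisubharmonic function $\psi$ with $\psi(s_x+i\xi)\ge V^*(s_x)$. By (\ref{Phi}) we have $\Psi\le\Phi$, with equality at $s_x$. Every subgradient of $\Psi$ at $s_x$ is then a subgradient of $\Phi$, so it equals $x$. Hence $\psi\in\mathcal A(x,\xi)$. Finally, (F1) gives $\psi_N(\z)\le C+(t-2\ve-o(1))\log|\z|$ for $|\z|<1$, and so $\nu(\psi)\ge t-2\ve$. Since $\ve$ is arbitrary, the proposition follows.
\end{proof}

\section{The First Transformation $f\to u$}

Convexity of $V$ is not used in this section or the next. We start from an element of $Z_n$ which is known only up to subexponential factors, and convert it into one that behaves like a single exponential near some lattice point.

Let
\[
G_m(j):=\prod_{r=1}^d4^{-m}\binom{2m}{m+j_r},\qquad j\in\Z^d.
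\]
These probability distributions satisfy $G_m*G_{m'}=G_{m+m'}$, and $G_m(j)=0$ for $|j|>\sqrt d\,m$. Moreover,
\begin{equation}\label{binomial}
\sum_l|G_m(l-j)-G_m(l)|\le C|j|/\sqrt m .
\end{equation}
Given $\z\in\C^d$, define
\[
(M_mf)(k):=\sum_jG_m(j)\,e^{j\cdot\z}f(k+j).
\]
The operators $M_m$ form a semigroup, and they preserve $Z_n$.

Let $D'\subset D^\circ$ be compact, and let $(x_0,\xi_0)\in D'\times\T^d$. A sequence of functions $f_N$ supported in $ND'$ will be called {\it visible at} $(x_0,\xi_0)$ if there are integers $m_N$ and points $y_N\to x_0$, $\xi_N\to\xi_0$, $l_N\in\Z^d$ such that
\begin{enumerate}[(V1)]
\item $m_N\to\infty$, $m_N=o(N)$ and $|l_N-Ny_N|^2=o(Nm_N)$;
\item $|f_N(k)|\le\exp\{-NV(k/N)+o(m_N)\}$ uniformly for $k\in ND'$;
\item $|(M_{m_N}f_N)(l_N)|\ge\exp\{-NV(l_N/N)-o(m_N)\}$.
\end{enumerate}
Here and in the next proof, $M_m$ is formed with $\z=\z_N:=\nabla V(y_N)+i\xi_N$. We fix a compact convex set $D''\subset D^\circ$ whose interior contains $D'$.

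\begin{prop}\label{first}
Let $f_N\in Z_{n_N}$ be visible at $(x_0,\xi_0)$, let $\ve>0$, and put
\[
\omega_N(k):=\exp\big\{NV(k/N)-\ve|k-Ny_N|^2/N\big\}.
\]
There are points $k_N'\in\Z^d$ with $k_N'/N\to x_0$, and functions $u_N\in Z_{n_N}$ supported within distance $o(N)$ of $ND'$, such that
\begin{align}
|u_N(k)|&\le\omega_N(k_N')/\omega_N(k)&&\text{for all }k\in ND'',\label{u1}\\
u_N(k_N'+j)&\to e^{-j\cdot(\nabla V(x_0)+i\xi_0)}&&\text{for each }j\in\Z^d.\label{u2}
\end{align}
\end{prop}

\begin{proof}
For large $N$, the functions $M_mf_N$ with $0\le m\le m_N$ are supported in $ND''$. Let $k\in ND''$ and $r=|k/N-y_N|$. If $k+j\in ND'$ and $|j|\le\sqrt d\,m$, Taylor's formula gives
\[
j\cdot\nabla V(y_N)-NV\big((k+j)/N\big)\le-NV(k/N)+Cmr+Cm^2/N.
\]
We have $Cmr\le\frac\ve2Nr^2+C^2m^2/(2\ve N)$ and $m^2/N=o(m_N)$. Therefore (V1)--(V3) provide positive numbers $\eta_N\to0$ such that
\begin{equation}\label{twosided}
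|M_mf_N(k)|\,\omega_N(k)\le e^{\eta_Nm_N-\ve Nr^2/2},\qquad
|M_{m_N}f_N(l_N)|\,\omega_N(l_N)\ge e^{-\eta_Nm_N}.
\end{equation}

Choose the pair $(m,k_N')$ which maximizes
\[
|M_mf_N(k)|\,\omega_N(k)\,e^{4\eta_Nm}\qquad(0\le m\le m_N,\ \ k\in\Z^d\cap ND'').
\]
Comparing it with the pair $(m_N,l_N)$ and using (\ref{twosided}), we find
\[
4\eta_N(m_N-m)+\tfrac\ve2N|k_N'/N-y_N|^2\le2\eta_Nm_N.
\]
Hence $m\ge m_N/2$ and $k_N'/N\to x_0$. Put $u_N:=M_mf_N/M_mf_N(k_N')$. Then (\ref{u1}) holds by maximality.

To prove (\ref{u2}), fix an integer $L\ge0$. Since $m\to\infty$, we may define for large $N$
\[
z_L(j):=e^{j\cdot\z_N}\,\frac{M_{m-L}f_N(k_N'+j)}{M_mf_N(k_N')}.
\]
For fixed $j$, maximality gives
\[
|z_L(j)|\le e^{4\eta_NL}\,e^{j\cdot\nabla V(y_N)}\,\frac{\omega_N(k_N')}{\omega_N(k_N'+j)}=1+o(1).
\]
By the semigroup property, $z_0(j)=\sum_lG_L(l-j)z_L(l)$. Since $z_0(0)=1$, it follows from (\ref{binomial}) that
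\[
\limsup_{N\to\infty}|z_0(j)-1|\le C|j|/\sqrt L .
\]
As $L$ is arbitrary, $z_0(j)\to1$. This is (\ref{u2}).
\end{proof}

\section{The Second Transformation $u\to g$}

The point $k_N'$ in Proposition \ref{first} cannot be prescribed, and $u_N$ need not decay on the scale of the lattice. We correct both defects by translating $u_N$ and multiplying it by a polynomial of small degree.

\begin{prop}\label{second}
For every compact set $D'\subset D^\circ$ and every $0<\ve<1$, there is a number $\delta>0$ with the following property. Suppose that
\begin{enumerate}[(a)]
\item $f_N\in Z_{n_N}$ is supported in $ND'$ and is visible at $(x_0,\xi_0)\in D'\times\T^d$;
\item $k_N/N\to x$, where $|x-x_0|<\delta$;
\item $\hat v$ is smooth and supported in the ball $|\xi-\xi_0|<\ve$.
\end{enumerate}
Then there is a sequence $g_N\in H_{n_N-C_0\ve N}$ which tends to $v$ strongly at $k_N$.
\end{prop}

\begin{proof}
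Choose $\delta$ so small that $D''$ contains the $3\delta$-neighborhood of $D'$, and that
\[
|\nabla V(y)-\nabla V(y')|\le\ve/2,\qquad\|\nabla^2V(y)-\nabla^2V(y')\|\le\ve
\]
whenever $y,y'\in D''$ and $|y-y'|\le2\delta$. Take $u_N$ and $k_N'$ from Proposition \ref{first}. Put $x_N=k_N/N$, $x_N'=k_N'/N$ and
\[
\gamma_N:=\nabla V(x_N)-\nabla V(x_N')+2\ve(x_N'-y_N).
\]
Then $\gamma_N\to\nabla V(x)-\nabla V(x_0)$, and $|\gamma_N|\le\ve$ for large $N$.

If $u_N(k_N'+j)\ne0$ and $N$ is large, then both $x_N'+j/N$ and $x_N+j/N$ belong to $D''$. In particular $|j|\le RN$. For such $j$ define
\[
\beta_N(j):=u_N(k_N'+j)\sqrt{\frac{w_N(k_N)}{w_N(k_N+j)}}\;e^{-\gamma_N\cdot j-2\ve|j|^2/N},
\]
and put $\beta_N(j)=0$ for all other $j$. By (\ref{u1}),
\[
\log|u_N(k_N'+j)|\le-N\big[V(x_N'+j/N)-V(x_N')\big]+2\ve(x_N'-y_N)\cdot j+\ve|j|^2/N.
\]
By Taylor's formula and the choice of $\delta$,
\begin{multline*}
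N\big[V(x_N+j/N)-V(x_N)\big]-N\big[V(x_N'+j/N)-V(x_N')\big]\\
\le j\cdot\big(\nabla V(x_N)-\nabla V(x_N')\big)+\frac{\ve|j|^2}{2N}.
\end{multline*}
The ratios of the factors $h_N$ are bounded on $ND''$. Hence $|\beta_N(j)|\le C$ uniformly in $j$. For fixed $j$, (\ref{u2}) and (W2) give $\beta_N(j)\to e^{-ij\cdot\xi_0}$.

By (c), we have $v(j)=e^{-ij\cdot\xi_0}\chi(j)$, where
\[
\chi(z):=\int_{|\eta|<\ve}\hat v(\xi_0+\eta)\,e^{-iz\cdot\eta}\,\frac{d\eta}{(2\pi)^d}
\]
is entire and $|\chi(z)|\le Ce^{\ve|z|}$. Let $Q$ be the polynomial of Lemma \ref{mult} for this $\chi$, with $\gamma=\gamma_N$ and $\kappa=2\ve$. Define
\[
g_N(k_N+j):=Q(j)\,e^{\gamma_N\cdot j+2\ve|j|^2/N}\beta_N(j).
\]
Then $g_N\sqrt{w_N}$ is a constant multiple of a translate of $Q(\cdot-k_N')\,u_N$. By (\ref{QZ}), $g_N\in H_{n_N-C_0\ve N}$. Moreover,
\[
g_N(k_N+j)=\beta_N(j)\big(\chi(j)+O(e^{-\ve N})\big),
\]
and $\beta_N$ is supported on $O(N^d)$ points. Since $\chi\in\ell^2(\Z^d)$, dominated convergence shows that $g_N(k_N+\cdot)\to v$ in $\ell^2(\Z^d)$.
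\end{proof}

\section{Construction of Visible Sequences}

Let $V$ be convex again. We use the following special case of the extension theorem of Ohsawa and Takegoshi \cite{OT}, in the form with weights given by Demailly \cite{De}. Let $U\subset\C^d$ be pseudoconvex, let $\varphi$ be plurisubharmonic on $U$, and let $\varphi(z_0)>-\infty$. Then there is a holomorphic function $F$ on $U$ such that
\begin{equation}\label{OT}
F(z_0)=e^{\varphi(z_0)},\qquad
\int_U\frac{|F(z)|^2e^{-2\varphi(z)}}{(1+|z-z_0|^2)^{d+1}}\,d\lambda(z)\le C_d .
\end{equation}
Here $\lambda$ is Lebesgue measure, and $C_d$ depends only on $d$.

\begin{prop}\label{construction}
Let $D_0\subset D^\circ$ be compact and let $0<\ve<1$. There is a compact set $D'$, with $D_0\subset D'\subset D^\circ$, which has the following property. For every $(x_0,\xi_0)\in D_0\times\T^d$ and every $\psi_0\in\mathcal A(x_0,\xi_0)$, there is a sequence
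\[
f_N\in Z_{(1-\ve)\nu(\psi_0)N-d},
\]
supported in $ND'$ for large $N$, which is visible at $(x_0,\xi_0)$.
\end{prop}

\begin{proof}
The compact set $\ve D_0+(1-\ve)D$ lies in $D^\circ$ and contains $D_0$. Let $D'$ be a compact neighborhood of it in $D^\circ$. Put $s_0=\nabla V(x_0)$, $\z_0=s_0+i\xi_0$ and
\[
\psi(\z):=(1-\ve)\psi_0(\z)+\ve\big(x_0\cdot\re\z-V(x_0)\big).
\]
Then $\psi\in\mathcal A(x_0,\xi_0)$ and $\nu(\psi)=(1-\ve)\nu(\psi_0)$. Let $W$ be the Legendre transform of $\Psi$. By (E1), $W\ge V$ on $D$, and $W=+\infty$ outside $\ve x_0+(1-\ve)D$. By (E2) and (E3), the lower semicontinuous function
\begin{equation}\label{gap}
W(y)-s_0\cdot y+V^*(s_0)
\end{equation}
is nonnegative and vanishes only at $y=x_0$.

Apply (\ref{OT}) on $U=(\C\setminus\{0\})^d$, in the coordinates $z_r=e^{\z_r}$, with $\varphi=N\psi$. We obtain a periodic entire function $F_N(\z)=\sum_kf_N(k)e^{k\cdot\z}$ such that
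\[
F_N(\z_0)=e^{NV^*(s_0)},\qquad
\int_{\C^d/2\pi i\Z^d}|F_N|^2e^{-2N\psi(\z)-2C|\re\z|}\,d\lambda(\z)\le C.
\]
By (F1), $|F_N|^2|\z|^{-2N\nu(\psi)}$ is integrable near the origin. Thus $F_N$ vanishes there to order greater than $N\nu(\psi)-d$.

Since $\Psi$ is Lipschitz, the mean value inequality on balls of radius $1/N$ gives $|F_N(s+i\eta)|\le CN^de^{N\Psi(s)+C|s|}$. We apply Cauchy's inequality for the coefficients and optimize in $s$. The Legendre transform of a sum is the infimal convolution of the Legendre transforms, so the result is
\begin{equation}\label{coeff}
|f_N(k)|\le CN^d\exp\Big\{-N\min_{|y-k/N|\le C/N}W(y)\Big\}.
\end{equation}
It follows that, for large $N$, the function $f_N$ is supported in $ND'$, belongs to $Z_{N\nu(\psi)-d}$, and satisfies $|f_N(k)|\le CN^de^{-NV(k/N)}$.

It remains to prove visibility. We take $y_N=x_0$ and $\xi_N=\xi_0$. For every $m\le N$,
\[
\sum_l(M_mf_N)(l)\,e^{l\cdot\z_0}=F_N(\z_0),
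\]
and the sum has at most $C'N^d$ nonzero terms. Hence there is a point $l$ with
\begin{equation}\label{large}
|M_mf_N(l)|\,e^{l\cdot s_0}\ge e^{NV^*(s_0)}/(C'N^d).
\end{equation}
By the definition of $M_m$, there is then a point $k$ such that $|k-l|\le\sqrt d\,m$ and $|f_N(k)|e^{k\cdot s_0}\ge e^{NV^*(s_0)}/(C'N^d)$. In view of (\ref{coeff}), the function (\ref{gap}) is $O(N^{-1}\log N)$ at some point within distance $C/N$ of $k/N$. Therefore $|k/N-x_0|\le r_N$, where $r_N\to0$ does not depend on $m$.

Now choose $m_N=o(N)$ such that $Nr_N^2+\log N=o(m_N)$, and let $l_N$ be the corresponding point $l$. Conditions (V1) and (V2) hold. Condition (V3) follows from (\ref{large}), because $V^*(s_0)-s_0\cdot y\ge-V(y)$.
\end{proof}

\begin{prop}\label{lower}
The function $\tau$ is continuous. If $k_N/N\to x\in D^\circ$ and $n_N/N\to t$, then conditions (A) and (B) of Proposition \ref{reduction} hold with $\sigma=\tau(x,\cdot)$.
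\end{prop}

\begin{proof}
Condition (A) is Proposition \ref{upper}. Let $D_0\subset D^\circ$ be compact, and put $C_1=C_0+1+\sup_{D_0\times\T^d}\tau$. This is finite by Lemma \ref{bounded}. Given $(x_0,\xi_0)\in D_0\times\T^d$, choose $\psi_0\in\mathcal A(x_0,\xi_0)$ with $\nu(\psi_0)>\tau(x_0,\xi_0)-\ve$. Propositions \ref{second} and \ref{construction} give a number $\delta>0$, depending only on $D_0$ and $\ve$, for which the following holds.
\begin{quote}
$(*)$ \ Let $|x-x_0|<\delta$ and $t<\tau(x_0,\xi_0)-C_1\ve$. Then every $v$ such that $\hat v$ is smooth and supported in $|\xi-\xi_0|<\ve$ is a strong limit at $k_N$ of vectors in $H_{n_N}$.
\end{quote}
Applying Proposition \ref{upper} to these $v$, we obtain
\[
\tau(x,\xi)\ge\tau(x_0,\xi_0)-C_1\ve\qquad\text{if }|x-x_0|<\delta,\ \ |\xi-\xi_0|<\ve.
\]
When $x\in D_0$ the two points may be interchanged, so $\tau$ is continuous. Condition (B) follows from $(*)$ with $x_0=x$ and a smooth partition of unity on $\supp\hat v$.
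\end{proof}

\section{Main Theorem}

We now allow $D$ to be unbounded. Put
\[
\Omega_t(x):=\{\xi\in\T^d:\ \tau(x,\xi)<t\},\qquad\rho_t(x):=|\Omega_t(x)|.
\]

\begin{thm}\label{T1}
Let $d\ge1$, let the weights (\ref{weight}) satisfy (W1) and (W2), and let $V$ be convex. Then the function $\tau$ defined in (\ref{tau}) is finite and continuous on $D^\circ\times\T^d$, and the following statements hold.
\begin{enumerate}[(i)]
\item Let $x\in D^\circ$ and $t>0$, and suppose that $\{\xi:\tau(x,\xi)=t\}$ has measure zero. If $k_N/N\to x$ and $n_N/N\to t$, then for all $j,l\in\Z^d$,
\[
\lim_{N\to\infty}K_{n_N}(k_N+j,k_N+l)=\int_{\Omega_t(x)}e^{i(l-j)\cdot\xi}\,\frac{d\xi}{(2\pi)^d}.
\]
\item For each $x$, the hypothesis in (i) holds for all but countably many $t$. For each $t>0$, it holds for almost every $x$. Moreover,
\[
\lim_{N\to\infty}N^{-d}\rank K_{tN}=\int_D\rho_t(x)\,dx .
\]
\item Let $\varphi$ be continuous with compact support in $[0,\infty)$, and let $j\in\Z^d$. Uniformly for $k/N$ in compact subsets of $D^\circ$,
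\begin{multline*}
\sqrt{w_N(k)w_N(k+j)}\sum_\alpha\varphi\Big(\frac{\deg p_\alpha}N\Big)p_\alpha(k)p_\alpha(k+j)\\
=\int_{\T^d}\varphi\big(\tau(k/N,\xi)\big)\,e^{ij\cdot\xi}\,\frac{d\xi}{(2\pi)^d}+o(1).
\end{multline*}
\end{enumerate}
\end{thm}

\begin{proof}
If $D$ is bounded, Propositions \ref{reduction} and \ref{lower} give the continuity of $\tau$, together with (\ref{sandwich}) for $\sigma=\tau(x,\cdot)$. We first extend these two facts to unbounded $D$.

Fix a compact set $D_0\subset D^\circ$ and a number $T>\sup_{D_0\times\T^d}\tau$. Since $D$ contains arbitrarily large balls, $\Lambda_N$ contains a grid $\Gamma=k^0+\{0,\dots,\lceil TN\rceil\}^d$ with $|k^0|=O(N)$. For $\deg p<TN$, Newton's formula reads
\[
p(k)=\sum_{|\alpha|<TN}\Delta^\alpha p(k^0)\prod_{r=1}^d\binom{k_r-k_r^0}{\alpha_r}.
\]
We have $|\Delta^\alpha p(k^0)|\le2^{|\alpha|}\max_\Gamma|p|$. Also $\sum_{m\ge0}\big|\binom zm\big|\theta^m\le(1-\theta)^{-|z|}$ for $z\in\Z$ and $0<\theta<1$. Hence
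\[
|p(k)|\le(2/\theta)^{TN}(1-\theta)^{-\sqrt d\,|k-k^0|}\max_\Gamma|p|.
\]
Choose $\theta$ so that $(1-\theta)^{-\sqrt d}\le e^{c_0/2}$. Since $w_N\ge e^{-CN}$ on $\Gamma$, assumptions (W1) and (W2) give, for large $N$,
\begin{equation}\label{range}
|p(k)|\sqrt{w_N(k)}\le e^{CN-c_0|k|/4}\,\|p\sqrt{w_N}\|_{\ell^2}.
\end{equation}

Let $K_n^L$ and $\tau^L$ be the objects obtained when $D$ is replaced by $D\cap\{|y|\le L\}$. If $L$ is large enough, (\ref{range}) shows that restriction to $|k|\le LN$ changes each unit vector in the range of $K_n$, for $n\le TN$, by at most $e^{-N}$. The restriction maps this range onto the range of $K_n^L$. Therefore $\|K_n-K_n^L\|\le3e^{-N}$.

If a function $\Psi\le V^*$ has Lipschitz constant at most $L$, then its Legendre transform is infinite for $|y|>L$. Such a $\Psi$ therefore satisfies (E1) for the truncated domain. Consequently $\tau^L$ increases to $\tau$ on $D_0\times\T^d$. On the other hand, for all large $L$ the functions $\tau^L$ describe the same limits of $K_{tN}$, for $t<T$. They are continuous and smaller than $T$ on $D_0\times\T^d$, so they coincide there. Thus $\tau=\tau^L$ on $D_0\times\T^d$ for large $L$. Since $T$ may be taken as large as we please, the continuity of $\tau$ and (\ref{sandwich}) hold in general.

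Statement (i) is the case $E_==0$ of (\ref{sandwich}).

The first assertion of (ii) holds because the level sets are disjoint. For the second, fix $t>0$ and $0<\ve<t$. By (\ref{sandwich}), with $k=\lfloor Nx\rfloor$ taken coordinatewise,
\[
\liminf_{N\to\infty}\big(K_{(t+\ve)N}-K_{(t-\ve)N}\big)(k,k)\ge|\{\xi:\tau(x,\xi)=t\}|.
\]
The operator on the left is a projection. Its trace is at most the number of monomials whose degree lies in $[(t-\ve)N,(t+\ve)N)$, and this is at most $C\ve N^d$ for large $N$. Fatou's lemma gives
\[
\int_D|\{\xi:\tau(x,\xi)=t\}|\,dx\le C\ve .
\]
Letting $\ve\to0$ proves the second assertion. The formula for the rank now follows from $\rank K_n=\sum_kK_n(k,k)$, statement (i) and dominated convergence. When $D$ is unbounded, (\ref{range}) disposes of the sites with $|k|>LN$.

For (iii), let $\varphi$ first be of class $C^1$. The left side then equals
\[
-\int_0^\infty\varphi'(t)\,K_{tN}(k,k+j)\,dt.
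\]
If $k/N\to x$, statements (i) and (ii) and dominated convergence show that it tends to $\int\varphi(\tau(x,\xi))e^{ij\cdot\xi}\,d\xi/(2\pi)^d$. This holds along every such sequence, and the limit is continuous in $x$. The convergence is therefore locally uniform. The left side and the integral on the right side of (iii) are both bounded by $\sup|\varphi|$, so the general case follows by approximation.
\end{proof}

\begin{rem}\rm
The density $\rho_t$ satisfies $0\le\rho_t\le1$ and takes the place of the constrained equilibrium density. A point $x$ lies in a void if $t<\min_\xi\tau(x,\xi)$, and in a saturated region if $t>\max_\xi\tau(x,\xi)$. The kernel $K_n$ defines a determinantal point process on $\Lambda_N$, the discrete orthogonal polynomial ensemble. Statement (i) says that near $Nx$ this process converges to the stationary determinantal process on $\Z^d$ whose symbol is the indicator function of $\Omega_t(x)$; see \cite{LS} for such processes.
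\end{rem}

\section{Potentials without Convexity}

The form of the limit in Theorem \ref{T1} does not depend on convexity.

\begin{thm}\label{T2}
Let $D$ be a compact polytope whose facets have normal vectors in $\Z^d$, and assume (W1) and (W2), with $V$ not necessarily convex. Every infinite set of positive integers has an infinite subset $\mathcal N$ with the following property. There is a continuous function $\tau:D^\circ\times\T^d\to[0,\infty)$ such that statements (i)--(iii) of Theorem \ref{T1} hold as $N\to\infty$ through $\mathcal N$.
\end{thm}

\begin{proof}
Fix a compact set $D_0\subset D^\circ$. We claim that there is a constant $C_2$ such that, for each small $\ve>0$, some $\delta>0$ has the following property.
\begin{quote}
$(**)$ \ Let $l_N/N\to x_0\in D_0$ and $n_N/N\to t$. Suppose that $g_N\in H_{n_N}$ tends to $v$ weakly at $l_N$, and that $\xi_0\in\supp\hat v$. Let $k_N/N\to x$ with $|x-x_0|<\delta$, and let $t'<t-C_2\ve$. Then, along the same sequence of $N$, every $v'$ such that $\hat v'$ is smooth and supported in $|\xi-\xi_0|<\ve$ is a strong limit at $k_N$ of vectors in $H_{t'N}$.
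\end{quote}

Write $D=\bigcap_r\{y:\mathbf n_r\cdot y\ge c_r\}$ with $\mathbf n_r\in\Z^d$, and put $D'=\bigcap_r\{y:\mathbf n_r\cdot y\ge c_r+\ve\}$. Define
\[
P(l_N+j):=\prod_r\ \prod_{q\in\Z\cap[Nc_r,\,N(c_r+\ve)]}\Big(1+\frac{\mathbf n_r\cdot j}{\mathbf n_r\cdot l_N-q}\Big).
\]
For small $\ve$ the denominators exceed a fixed positive multiple of $N$. The polynomial $P$ has degree at most $C\ve N$. It vanishes on $\Lambda_N\setminus ND'$, and its factors are nonnegative on $ND'$. Let $\gamma_N=\sum_r\sum_q\mathbf n_r/(\mathbf n_r\cdot l_N-q)$, so that $|\gamma_N|\le C\ve$. On $\Lambda_N$ we then have $0\le P(l_N+j)e^{-\gamma_N\cdot j}\le1$, and this quantity tends to $1$ for each fixed $j$.

Take $Q$ from Lemma \ref{mult}, with $\chi=1$, $\kappa=0$, $\gamma=\gamma_N$, and $C\ve$ in place of $\ve$. The vectors $\tilde g_N:=P\,Q(\cdot-l_N)\,g_N$ are supported in $ND'$, belong to $H_{n_N-C'\ve N}$, and still tend to $v$ weakly at $l_N$. Put
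\[
f_N=\tilde g_N\sqrt{w_N/h_N(l_N)},\qquad y_N=l_N/N,\qquad m_N=\lfloor\sqrt N\rfloor.
\]
Then $|f_N(k)|\le Ce^{-NV(k/N)}$, so (V1) and (V2) hold. Consider
\[
v_N(j):=\frac{G_{m_N}(j)}{G_{m_N}(0)}\,e^{NV(y_N)+j\cdot\nabla V(y_N)}f_N(l_N+j).
\]
Only $|j|\le\sqrt{dN}$ occurs here. By Taylor's formula, $v_N(j)$ is $\tilde g_N(l_N+j)$ times a bounded factor which tends to $1$ for each $j$. Thus $v_N\to v$ weakly. Lemma \ref{peak} gives points $\xi_N\to\xi_0$ such that
\[
|M_{m_N}f_N(l_N)|=G_{m_N}(0)\,e^{-NV(y_N)}|\hat v_N(\xi_N)|\ge e^{-NV(y_N)-C\log N}.
\]
This is (V3). Hence $f_N$ is visible at $(x_0,\xi_0)$, and $(**)$ follows from Proposition \ref{second}.

Now let $X$ be a countable dense subset of $D^\circ$. Choose $\mathcal N$ so that, for all $x\in X$ and all rational $t$, the matrices $K_{tN}(\lfloor Nx\rfloor+j,\lfloor Nx\rfloor+l)$ converge entrywise to an operator $A_{x,t}$. For $x\in X$ define
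\[
\tau(x,\xi):=\sup\{t\in\mathbb Q:\ \xi\in\supp\hat v\text{ for some $v$ in the range of }I-A_{x,t}\}.
\]
We have $0\le\tau\le dR$, because $K_n=0$ for $n\le0$ and $H_n=\{0\}$ for $n>dRN$. As in the proof of Proposition \ref{reduction}, each vector in the range of $I-A_{x,t}$ is a weak limit at $\lfloor Nx\rfloor$, along $\mathcal N$, of vectors in $H_{tN}$. Conversely, each strong limit of such vectors, even along a subsequence of $\mathcal N$, is annihilated by $A_{x,t}$ and so lies in that range.

It follows from $(**)$ that $\tau(x,\xi)\ge\tau(x_0,\xi_0)-C_2\ve$ whenever $x,x_0\in X\cap D_0$, $|x-x_0|<\delta$ and $|\xi-\xi_0|<\ve$. Therefore $\tau$ extends continuously to $D^\circ\times\T^d$.

Finally, let $x\in D^\circ$ be arbitrary. Applying $(**)$ from a point of $X$ close to $x$ to the point $x$, and using a partition of unity, we obtain condition (B) of Proposition \ref{reduction}. Applying $(**)$ from $x$ to a point of $X$ close to $x$, and letting $\ve\to0$, we obtain condition (A). Thus (\ref{sandwich}) holds, and (i)--(iii) follow as in the proof of Theorem \ref{T1}.
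\end{proof}

\begin{rem}\rm
On the cube $D=[0,1]^d$ no subsequence is needed if
\[
V^\vee(y):=\sum_{r=1}^d\big[y_r\log y_r+(1-y_r)\log(1-y_r)\big]-V(y)
\]
is convex, and in particular if $V$ is concave. Indeed, put $w_N^\vee(k)=\prod_r\binom N{k_r}^2/w_N(k)$. We have $\sum_k\prod_r(-1)^{k_r}\binom N{k_r}\,p(k)=0$ when $\deg p<dN$. A count of dimensions then shows that, for integer $n$, the space $H_n$ consists of the functions $(-1)^{k_1+\dots+k_d}\,p\sqrt{w_N^\vee}$ with $\deg p\le dN-n$. Theorem \ref{T1} applies to $w_N^\vee$, and gives $\tau(x,\xi)=d-\tau^\vee\big(x,\xi+(\pi,\dots,\pi)\big)$. For $d=1$ this is the particle--hole duality used in \cite{BKMM}.
\end{rem}

\section{Examples}

\noindent{\bf The Meixner weight.} For (\ref{meixner}), the functions $p_m\sqrt w$ are eigenvectors, with eigenvalue $m$, of the Jacobi matrix $J$ given by
\[
J(k,k)=\frac{(1+c)k+c\beta}{1-c},\qquad J(k,k+1)=-\frac{\sqrt{c(k+1)(k+\beta)}}{1-c}.
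\]
This is the classical difference equation. As in Borodin and Olshanski \cite{BO}, near $k=Nx$ the operator $J/N$ converges in the strong resolvent sense to a convolution operator. Comparison with Theorem \ref{T1}(iii) identifies its symbol with $\tau$:
\[
\tau(x,\xi)=x\,\frac{1+c-2\sqrt c\cos\xi}{1-c}=\frac x2\big[(b+a)-(b-a)\cos\xi\big].
\]
The minimum and maximum over $\xi$ are $ax$ and $bx$. Hence $\rho_1$ is exactly the density (\ref{rho1}) of \cite{WW}, and the limit in (\ref{main}) is the discrete sine kernel.

\medskip
\noindent{\bf Discrete Gaussian weights.} Let $D=\R^d$ and $V(y)=\frac12y\cdot By$, with $B$ positive definite. In general this is not a product weight. Put $\|\z\|^2=\bar\z\cdot B^{-1}\z$, and let $\ell(\z)=\frac14\re(\z\cdot B^{-1}\z)$. Then $\ell$ is pluriharmonic and $V^*(\re\z)=\ell(\z)+\frac14\|\z\|^2$. Define
\[
\sigma(x,\xi):=\frac12\min_{m\in\Z^d}\|Bx+i\xi-2\pi im\|^2,\qquad
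t_*:=\frac{\pi^2}2\min_{m\in\Z^d\setminus\{0\}}\|m\|^2 .
\]

Let $\psi\in\mathcal A(x,\xi)$, and let $r=\sqrt{2\sigma(x,\xi)}$. If $r=0$, then $\nu(\psi)=0$. Otherwise we apply (F1) to $\psi-\ell$ on the ball $\|\z\|<r'$, where $r'>r$, and obtain $\nu(\psi)\log(r'/r)\le\frac14(r'^2-r^2)$. Letting $r'\downarrow r$ gives $\tau\le\sigma$.

Conversely, if $0<r^2\le2t_*$, the balls $\|\z-2\pi im\|<r$ are disjoint. In the ball about the origin we replace $V^*(\re\z)$ by
\[
\ell(\z)+\tfrac14r^2+\tfrac12r^2\log(\|\z\|/r),
\]
and we repeat this periodically. We also truncate $D$ at a large radius, which makes the function $\Psi$ Lipschitz. The result belongs to $\mathcal A(x,\xi)$ whenever $\sigma(x,\xi)\ge r^2/2$, and its Lelong number is $r^2/2$. Therefore
\[
\min(\sigma,t_*)\le\tau\le\sigma .
\]

For $t\le t_*$ the set $\Omega_t(x)$ is thus the ellipsoid $\xi\cdot B^{-1}\xi<2t-x\cdot Bx$. This formula fails for every $t>t_*$. Indeed, the ellipsoids then overlap in $\T^d$ for small $x$, whereas Theorem \ref{T1}(ii) requires $\int\rho_t=t^d/d!$. For $d=1$ this is the transition of Douglas and Kazakov \cite{DK}, at which the density reaches $1$. For $d\ge2$ the transition occurs while the density is still below $1$, and it is located by the shortest vector of a lattice.

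\medskip
\noindent{\bf Counting measure on a polytope.} Let $D$ be a lattice polytope and $w_N=1$. The orthogonal polynomials generalize the discrete Chebyshev polynomials, and $V^*$ is the support function of $D$. Let $\mathcal L$ be the line bundle on the toric variety defined by $D$. The space $H_n$ is the space of sections of $\mathcal L^N$ which vanish to order $n$ at the identity of the torus. By Theorem \ref{T1}(ii), the number $d!\int_D(1-\rho_t)\,dx$ is the volume of the divisor $\mathcal L-t\mathcal E$ on the blow-up at that point, where $\mathcal E$ is the exceptional divisor. Already for triangles, such divisors lead to questions connected with Nagata's conjecture \cite{CK}. One should therefore not expect a closed formula for $\tau$ in general.

\section{Comparison with Earlier Results}

In one variable, the results of \cite{WW,BKMM,BL} are more precise than Theorem \ref{T1} for the weights to which they apply. They include error terms and the behavior at turning points. The contribution of the present paper concerns $d\ge2$. There, to our knowledge, neither the limiting density nor the local limit of the kernel had been obtained for a general class of lattice weights. For product weights, and for families with a suitable difference equation \cite{IX}, one can argue as in \cite{BO}. No such equation is used here, and $\tau$ plays the part of its symbol.

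For continuous weights in several variables, the limiting density is a Monge--Amp\`ere measure \cite{BBW}. Local limits of the kernel have been studied by Kro\'o and Lubinsky \cite{KL}, and recently by Huang \cite{Hu}. The periodicity in $\xi$, and with it the phenomenon of saturation, has no counterpart in that setting.

Two of our ingredients come from other subjects. The duality between polynomials on lattice points and Laurent polynomials vanishing at the identity is familiar in the study of blow-ups of toric varieties; see, for example, \cite{GK}. The obstacle problem in Remark \ref{envelope} is of the type which governs Bergman kernels in the work of Berman \cite{Be} and of Ross and Witt Nystr\"om \cite{RW}. The function $\tau$ is an analogue of the exhaustion function in \cite{RW}, and the use of $L^2$ extension to produce sections is standard in that theory. Those results describe Bergman kernels in the variable $\z$, on compact manifolds. They do not give the limit of $K_n$ at an individual lattice site, which is obtained here from Propositions \ref{first} and \ref{second}. These propositions also cover potentials that are not strictly convex, such as the Meixner potential and the potential $V=0$.

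Three questions remain open. We obtain no rate of convergence. We do not know whether the exceptional values of $t$ in Theorem \ref{T1}(ii) can actually occur. Finally, for a general non-convex potential in dimension $d\ge2$, we do not know whether the function $\tau$ in Theorem \ref{T2} is independent of the subsequence.

\end{document}
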